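\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{\Punkt}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cq}{{\mathfrak q}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}

\begin{document}
\begin{center}
{\Large\bf Locally compact Moufang loops without\\[1mm] small subgroups are analytic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We prove that a locally compact Moufang loop without small subgroups carries a unique real analytic structure for which the loop operations are analytic. This solves Hilbert's fifth problem for Moufang loops in the form in which Gleason and Yamabe solved it for groups. We deduce that a locally Euclidean Moufang loop is analytic unless it gives rise to a free action of the $p$-adic integers on a domain in $\R^n$. In particular, such a loop is analytic if its dimension is at most $3$, or if its multiplication is Lipschitz near the identity.\\[3mm]
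{\footnotesize
{\bf AMS Subject Classification.} Primary 22A30, 20N05. Secondary 22D05, 57S10, 17D10.\\[2mm]
{\bf Keywords and Phrases.} Hilbert's fifth problem, Moufang loop, small subgroup, power map, one-parameter subgroup, Trotter formula, exponential map, canonical coordinates, Gleason--Yamabe theorem}

\section*{Introduction}

A locally compact group without small subgroups is a Lie group (\cite{Gle}, \cite{Yam}), and so is every locally Euclidean group \cite{MZ}. Much of Lie theory survives if the associative law is weakened to the Moufang identity
\[
(xy)(zx)=(x(yz))x ,
\]
which holds, for instance, on the sphere of unit octonions. The study of analytic Moufang loops goes back to Mal'cev \cite{Mal}. Kuz'min \cite{Kuz} showed that, locally, they correspond to the finite-dimensional real Mal'cev algebras.

Hilbert's fifth problem for Moufang loops asks whether topological hypotheses force such an analytic structure to exist, as they do for groups (see \cite{HS} for a survey of topological and analytic loops). The positive answers known to us start from additional structure. Hudson \cite{Hud} assumes a translation invariant uniformity, which already the split octonions of norm one do not possess. Nagy and Strambach \cite{NS} prove analyticity for Moufang loops which are given as smooth. Our main result needs no assumption of either kind.\\[3mm]
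{\bf Theorem A.} {\em Let $Q$ be a locally compact Moufang loop without small subgroups. Then $Q$ admits a unique real analytic manifold structure which induces the given topology and makes multiplication and inversion analytic. It is $C^k$-compatible with every $C^k$-manifold structure on $Q$ for which the multiplication is $C^k$, where $1\leq k\leq\infty$.}\\[3mm]
The loop is not assumed to be connected, metrizable or finite-dimensional. Since a Moufang loop of class $C^1$ has no small subgroups, Theorem~A characterizes the analytic Moufang loops among the topological ones. For loops on manifolds, we obtain:\\[3mm]
{\bf Theorem B.} {\em Let $Q$ be a locally Euclidean Moufang loop of dimension $n$. Then either $Q$ is analytic, or there is a prime $p$ such that a subgroup of $Q$ isomorphic to $\Z_p$ acts freely, by left translations, on a connected open subset of a coordinate neighbourhood $\R^n\sub Q$. The loop $Q$ is analytic in each of the following cases\/}:
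\begin{itemize}
\item[(a)] $n\leq 3$;
\item[(b)] {\em in some topological chart around $1$, the multiplication is Lipschitz near $(1,1)$.}
\end{itemize}
That $\Z_p$ cannot act freely on a manifold is a special case of the Hilbert--Smith conjecture. We do not prove this, and we use only the results of Pardon \cite{Par} and Yang \cite{Yan} about it. Thus, in dimensions $n\geq 4$ and without~(b), Theorem~B is a reduction: it shows that every locally Euclidean Moufang loop is analytic in each dimension in which the Hilbert--Smith conjecture holds. Theorem~A is unconditional.\\[3mm]
{\bf The classical argument for groups.}
Gleason measures the size of a group element by the time its powers need to leave a fixed identity neighbourhood. Convolution with respect to Haar measure shows that this size is almost subadditive and that commutators are quadratically small. These estimates turn the set of one-parameter subgroups into a finite-dimensional vector space, on which the exponential map is a local homeomorphism. Modern accounts are \cite{Hir}, \cite{DG} and \cite{Tao}.\\[3mm]
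{\bf Difficulties in the non-associative case.}
In a loop, a product of left translations need not be a translation. Hence the construction of Haar measure breaks down, and there is no convolution on $Q$. Nor can we apply the theory of transformation groups, since the group generated by the translations is not known in advance to be locally compact. By Moufang's theorem, any two elements of $Q$ do lie in a subgroup. But the basic assertions we need, such as associativity of the sum of one-parameter subgroups, concern three elements at a time.\\[3mm]
{\bf Strategy of proof.}
Our argument has parallels with Gl\"ockner's construction of analytic structures on $p$-adic Lie groups of class $C^k$ \cite{Glo}, where differential equations are equally useless. He obtains the exponential map from rescaled iterates of a power map, with errors controlled uniformly in the number of iterations. An abstract characterization of Lie groups (Lazard's) provides an analytic structure. A Trotter formula recovers the linear structure from the topological group, and coordinates of the second kind give compatibility. We follow him in this last step.

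Working with power maps suits Moufang loops because powers are unambiguous there, and are preserved by all inner mappings. The Gleason--Yamabe theorem applies to each closed subgroup of $Q$, and three tasks remain:
\begin{itemize}
\item[(a)] Estimate the power maps with constants which are the same for all subgroups.
\item[(b)] Pass from the subgroups to a single vector space and a chart for $Q$.
\item[(c)] Spread the analytic structure from the identity over $Q$.
\end{itemize}
For (a), we run Gleason's convolution argument in all subgroups at once (Section~2). We use the bootstrapping form of that argument from \cite{BGT} and \cite{Tao}. Its constants depend only on a covering number, and we can compute this number in $Q$.

For (b), we assign to suitable null sequences in $Q$ a one-parameter subgroup, by rescaling their powers, as is done for groups in \cite{Hir} and \cite{DG}. Uniformity makes this assignment multiplicative, although consecutive terms of a sequence may lie in unrelated subgroups. Consequently {\em every identity of $Q$ passes to the set of one-parameter subgroups\/} (Section~3). This set becomes a commutative Moufang loop which is divisible by $3$, and such a loop is a group. The chart is constructed in Section~4.

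For (c), we apply the local result to all isotopes of $Q$. They have the same power maps as $Q$, and therefore the same exponential chart (Section~5). The lemmas of Section~1 are proved in an appendix.\\[3mm]
{\bf Directions for further research.}
Locally Euclidean groups can be handled without the Hilbert--Smith conjecture, and one would like a similar proof for Moufang loops. The obstacle is to control products of many elements taken from different small subgroups. It is also natural to ask for an analogue of Theorem~A for Bol loops. There two elements need not generate a group, so even task~(a) requires a new idea.

\section{Basic definitions and facts}

We fix notation, recall the results which we quote, and state some elementary lemmas. Their proofs are in Appendix~A.

\begin{defn}
A {\em loop\/} is a set $Q$ with a multiplication and an identity element $1$ such that all translations $L_a\colon x\mapsto ax$ and $R_a\colon x\mapsto xa$ are bijective. It is a {\em Moufang loop\/} if $(xy)(zx)=(x(yz))x$ for all $x,y,z$. A {\em subgroup\/} is an associative subloop. An {\em inner mapping\/} is an element of the group generated by all translations which fixes~$1$.

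A {\em topological loop\/} is a loop with a Hausdorff topology for which the multiplication and both divisions are continuous. It has {\em no small subgroups\/} if some identity neighbourhood contains no subgroup other than $\{1\}$.
\end{defn}

\begin{numba}
Let $Q$ be a Moufang loop. We use the following classical facts \cite[Chapter~VII]{Bru}.
\begin{itemize}
\item[\bf M1] Any two elements generate a subgroup. In particular, $x^n$, $xyx$ and $y^{-1}xy$ are well defined, $L_x^{-1}=L_{x^{-1}}$ and $R_x^{-1}=R_{x^{-1}}$. Moreover, $((zx)y)x=z(xyx)$.
\item[\bf M2] Every inner mapping $\theta$ satisfies $\theta(xyx)=\theta(x)\theta(y)\theta(x)$, and hence $\theta(x^n)=\theta(x)^n$ for all $n\in\Z$.
\item[\bf M3] If $Q$ is commutative, then every cube associates with all pairs of elements. Hence $Q$ is an abelian group if, in addition, every element is a cube.
\item[\bf M4] For $b\in Q$, the product $x\circ_b y:=(xb)(b^{-1}y)$ makes $Q$ a Moufang loop $Q_b$ with identity~$1$, called an {\em isotope\/} of $Q$.
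\end{itemize}
\end{numba}

\begin{la}\label{isotope}
The loops $Q$ and $Q_b$ have the same power maps $x\mapsto x^n$, $n\in\Z$, and $x\circ_b y\circ_b x=xyx$ for all $x,y\in Q$.
\end{la}

Until the end of Section~4, let $Q$ be a locally compact Moufang loop without small subgroups.

\begin{numba}\label{lie}
The closure of a subgroup of $Q$ is a subgroup. Every closed subgroup is a locally compact group without small subgroups, and is therefore a Lie group by the theorem of Gleason and Yamabe (\cite{Gle}, \cite{Yam}).

Let $\cq$ be the set of continuous homomorphisms $X\colon\R\to Q$. We write $0$ for the trivial one, and put
\[
(\lambda X)(t):=X(\lambda t),\qquad \exp X:=X(1).
\]
For $X,Y\in\cq$, the subgroups generated by $X(1/n!)$ and $Y(1/n!)$ form an ascending sequence. The closure $H(X,Y)$ of their union is the smallest closed subgroup containing $X(\R)$ and $Y(\R)$. We identify the Lie algebra of a closed subgroup with the set of its one-parameter subgroups, and define $X+Y\in\cq$ and $[X,Y]\in\cq$ in the Lie algebra of $H(X,Y)$. Any closed subgroup containing $H(X,Y)$ gives the same result. By Trotter's formula,
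\begin{equation}\label{trotter}
\exp(X+Y)=\lim_{n\to\infty}\bigl(X(1/n)Y(1/n)\bigr)^n .
\end{equation}
\end{numba}

\begin{numba}
Choose a compact identity neighbourhood $W=W^{-1}$ containing no non-trivial subgroup. Choose a compact identity neighbourhood $U=U^{-1}$ such that every product of at most four elements of $U$, however bracketed, lies in $W$. For $S\sub Q$, let
\[
S_{(n)}:=\{x\in Q\colon x,x^2,\ldots,x^n\in S\}.
\]
The sets $W_{(n)}$ form a descending sequence of compact identity neighbourhoods with intersection $\{1\}$. Hence they form a basis of identity neighbourhoods, and so do the sets $U_{(n)}$. Fix $m_0\in\N$ with $W_{(m_0)}\sub U$.

For $x\in Q$, let $N(x)\in\N\cup\{\infty\}$ be the infimum of all $n\geq1$ with $x^n\notin U$. For $X\in\cq$, let $T(X)\in\,]0,\infty]$ be the supremum of all $t\geq 0$ with $X([0,t])\sub U$. We define
\[
|x|:=\frac1{N(x)},\qquad d(x,y):=|x^{-1}y|,\qquad |X|:=\frac1{T(X)}.
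\]
Then $|x|=0$ only for $x=1$, and $|x|<1/n$ means that $x\in U_{(n)}$. In particular, $|x|<1$ means that $x\in U$, and $x\to1$ is equivalent to $|x|\to0$. Also $|x^{-1}|=|x|$, so $d$ is symmetric. Finally, $|\lambda X|=|\lambda|\,|X|$, and $|X|=0$ only for $X=0$.
\end{numba}

\begin{la}\label{escape}
\begin{itemize}
\item[\rm(a)] The function $x\mapsto|x|$ is lower semicontinuous, and $|x^n|\leq n|x|$ for $n\in\N$.
\item[\rm(b)] If $x\neq1$, then $x^j\notin W$ for some $j$ with $1\leq j\leq m_0/|x|$.
\item[\rm(c)] We have $|\exp X|\leq|X|$ for all $X\in\cq$, and $|X|\leq m_0|\exp X|$ if $|X|\leq1$.
\end{itemize}
\end{la}

\begin{la}\label{inner}
Let $(\theta_s)_{s\in S}$ be a family of inner mappings, where $S$ is compact and $(s,x)\mapsto\theta_s(x)$ is continuous. Then there is $m\in\N$ such that $|\theta_s(x)|\leq m|x|$ for all $s\in S$ and $x\in Q$.
\end{la}

\begin{la}\label{doubling}
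For each compact identity neighbourhood $V\sub Q$ there is $K\geq1$ such that $\mu(H\cap W)\leq K\mu(H\cap V)$ for every closed subgroup $H$ of $Q$ and every left Haar measure $\mu$ on~$H$.
\end{la}

\section{Uniform estimates for subgroups and power maps}

In this section we prove Gleason's estimates for the subgroups of $Q$, with constants which do not depend on the subgroup. We then derive estimates for the power maps and for translations.

Fix a continuous function $\eta\colon Q\to[0,1]$ which vanishes outside $U$ and equals $1$ on a compact symmetric identity neighbourhood $V\sub U$. Let $K$ be as in Lemma~\ref{doubling}. Given a closed subgroup $H$, put $A:=H\cap U$ and let $\mu$ be the left Haar measure on $H$ with $\mu(A)=1$. Then
\[
A^4\sub W,\qquad \mu(H\cap W)\leq K,\qquad \mu(H\cap V)\geq 1/K .
\]
For a bounded function $f$ on $H$ and $g\in H$, let $(\partial_gf)(x):=f(g^{-1}x)-f(x)$. Note that $\|\partial_{gh}f\|_\infty\leq\|\partial_gf\|_\infty+\|\partial_hf\|_\infty$.

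\begin{la}\label{conv}
Let $\psi,\chi\colon H\to[0,1]$ be Borel functions vanishing outside $A^2$, with $\psi=1$ on $A$ and $\chi=1$ on $H\cap V$. Let
\[
\phi(x):=(\psi*\chi)(x)=\int_H\psi(y)\chi(y^{-1}x)\,d\mu(y).
\]
Then $0\leq\phi\leq K$, and
\begin{align}
|g|&\leq m_0K\,\|\partial_g\phi\|_\infty &&\text{for }g\in H,\label{lower}\\
\|\partial_h\partial_g\phi\|_\infty&\leq K\,\|\partial_g\psi\|_\infty\sup_{y\in H\cap W}\|\partial_{y^{-1}hy}\chi\|_\infty &&\text{for }g\in A,\ h\in H.\label{second}
\end{align}
\end{la}

\begin{proof}
Clearly $0\leq\phi\leq\mu(A^2)\leq K$. Also $\phi(1)\geq\mu(H\cap V)\geq1/K$, and $\phi$ vanishes outside $A^4\sub W$. If $g\neq1$, take $j$ as in Lemma~\ref{escape}\,(b). Then $\phi(g^{-j})=0$, so
\[
1/K\leq\|\partial_{g^j}\phi\|_\infty\leq j\,\|\partial_g\phi\|_\infty\leq m_0|g|^{-1}\|\partial_g\phi\|_\infty .
\]
This proves (\ref{lower}). By left invariance of $\mu$, we have $\partial_g\phi=(\partial_g\psi)*\chi$. Hence
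\[
(\partial_h\partial_g\phi)(x)=\int_H(\partial_g\psi)(y)\,(\partial_{y^{-1}hy}\chi)(y^{-1}x)\,d\mu(y).
\]
For $g\in A$, the function $\partial_g\psi$ vanishes outside $A^3\sub H\cap W$, and (\ref{second}) follows.
\end{proof}

We write $[g,h]:=g^{-1}h^{-1}gh$ for $g,h\in Q$.

\begin{prop}\label{uniform}
There is a constant $C\geq1$ with the following properties.
\begin{itemize}
\item[\rm(a)] If $g_1,\ldots,g_k$ lie in a common subgroup of $Q$, then $|g_1\cdots g_k|\leq C\sum_i|g_i|$.
\item[\rm(b)] $|[g,h]|\leq C|g|\,|h|$ for all $g,h\in U$.
\item[\rm(c)] $d\bigl((gh)^n,g^nh^n\bigr)\leq Cn^2|g|\,|h|$ for all $g,h\in Q$ and $n\in\N$ with $n|g|<1$ and $n|h|<1$.
\item[\rm(d)] $d(g^n,h^n)\leq Cn\,d(g,h)$ for all $g\in Q$, $n\in\N$ and $h\in U_{(n)}$.
\item[\rm(e)] For all $a,x,y,z\in W$, we have $d(ax,ay)\leq C\,d(x,y)$ and
\[
d(x,z)\leq C\bigl(d(x,y)+d(y,z)\bigr).
\]
\end{itemize}
\end{prop}

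\begin{proof}
We find a constant for each assertion separately and take the largest at the end. Lemma~\ref{inner}, applied to the inner mappings $L_y^{-1}R_y$, gives $C_0\geq1$ such that
\begin{equation}\label{conj}
|y^{-1}hy|\leq C_0|h|\qquad\text{for all }y\in W,\ h\in Q.
\end{equation}

(a) Put $\delta:=1/(2m_0K^2)$. Since $\eta$ is continuous and has compact support, there is an identity neighbourhood of elements $u$ satisfying $\sup_{x\in Q}|\eta(u^{-1}x)-\eta(x)|\leq\delta$. By (\ref{conj}), we can choose $m\in\N$ such that this neighbourhood contains $y^{-1}hy$ for all $y\in W$ and $h\in U_{(m)}$. We stress that $m$ is chosen before the subgroup.

Now let $H$ be a closed subgroup and $\ve>0$. For $g\in H$, let $\ell(g)$ be the infimum of $\sum_{i=1}^k(|g_i|+\ve)$ over all factorizations $g=g_1\cdots g_k$ in $H$, where $k=0$ is allowed for $g=1$. The function $\ell$ is symmetric and subadditive. Let $M$ be the least number $\geq1$ such that
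\[
|g|\leq M\ell(g)\qquad\text{for all }g\in H.
\]
It exists because $|g|\leq 1$, while $\ell(g)\geq\ve$ for $g\neq1$. Define
\[
\rho(x):=\inf\{\ell(g)\colon g\in H,\ x\in gA\},\qquad \psi(x):=\max\{0,1-M\rho(x)\}.
\]
For $0<r\leq1$, the set $\{\rho<r\}$ is a countable union of compact sets of the form $(H\cap U_{(n_1)})\cdots(H\cap U_{(n_k)})A$. So $\psi$ is a Borel function. Clearly $\psi=1$ on $A$. If $\psi(x)>0$, then $x\in gA$ for some $g$ with $|g|\leq M\ell(g)<1$, so $x\in A^2$. Furthermore,
\begin{equation}\label{lip}
\|\partial_g\psi\|_\infty\leq M\ell(g)\leq M(|g|+\ve)\qquad\text{for }g\in H.
\end{equation}

Apply Lemma~\ref{conv} to $\phi:=\psi*(\eta|_H)$. We claim that
\begin{equation}\label{boot}
\|\partial_g\phi\|_\infty\leq K(m+\delta M)(|g|+\ve)\qquad\text{for all }g\in H.
\end{equation}
This is trivial for $g=1$. If $N(g)\leq m$, it follows from $\|\partial_g\phi\|_\infty\leq K\leq Km|g|$. Suppose that $m<N(g)<\infty$, and put $n:=\lceil N(g)/m\rceil$. Then $g\in A$, and $g^i\in U_{(m)}$ for $0\leq i<n$. We combine the operator identity
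\[
\partial_{g^n}=n\,\partial_g+\sum_{i=0}^{n-1}\partial_{g^i}\partial_g
\]
with (\ref{second}), (\ref{lip}) and the choice of $m$. This gives
\[
\|\partial_g\phi\|_\infty\leq\frac Kn+K\delta M(|g|+\ve)\leq Km|g|+K\delta M(|g|+\ve),
\]
which proves (\ref{boot}).

The left hand side of (\ref{boot}) is subadditive in $g$, so we may replace $|g|+\ve$ by $\ell(g)$ on the right. By (\ref{lower}),
\[
|g|\leq m_0K^2(m+\delta M)\,\ell(g)=\bigl(m_0K^2m+M/2\bigr)\,\ell(g).
\]
Minimality of $M$ now yields $M\leq C_1:=2m_0K^2m$. This bound is independent of $H$ and $\ve$. Letting $\ve\to0$, we obtain (a) with the constant $C_1$.

(b) Let $H$ be the closed subgroup generated by $g$ and $h$. With $\psi$ as above, put $\phi:=\psi*\psi$. Since $[g,h]=(hg)^{-1}(gh)$ and translations preserve the supremum norm, we have
\[
\|\partial_{[g,h]}\phi\|_\infty=\|\partial_g\partial_h\phi-\partial_h\partial_g\phi\|_\infty .
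\]
By (\ref{second}), (\ref{conj}) and (\ref{lip}), this is at most $2KC_0C_1^2(|g|+\ve)(|h|+\ve)$. Apply (\ref{lower}) and let $\ve\to0$.

(c) We compute in the subgroup generated by $g$ and $h$. For $0\leq j\leq n$, put $u_j:=(gh)^{n-j}g^jh^j$. Then $u_0=(gh)^n$, $u_n=g^nh^n$ and
\[
u_j^{-1}u_{j+1}=h^{-j}[g^j,h]h^j .
\]
By Lemma~\ref{escape}\,(a), the elements $g^j$, $h^j$ and $h$ lie in $U$, and $|g^j|\leq n|g|$. Hence (b) and (\ref{conj}) bound $|u_j^{-1}u_{j+1}|$ by a constant times $n|g|\,|h|$. Now apply (a) to the product of these $n$ elements.

(d) The element $g^{-n}h^n$ is the product of the elements $h^{-j}(g^{-1}h)h^j$ for $j=0,\ldots,n-1$. Apply (a) and (\ref{conj}).

(e) We have $(ax)^{-1}(ay)=\theta_{a,x}(x^{-1}y)$ for the inner mapping $\theta_{a,x}:=L_{ax}^{-1}L_aL_x$. By Lemma~\ref{inner}, there is $C_2$ such that $d(ax,ay)\leq C_2\,d(x,y)$ for all $a,x$ in the compact set $WW$ and all $y\in Q$. This proves the first assertion. For the second, put $u:=y^{-1}x$ and $v:=y^{-1}z$. These two elements lie in a subgroup, so
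\[
d(x,z)=d(yu,yv)\leq C_2|u^{-1}v|\leq C_1C_2(|u|+|v|)=C_1C_2\bigl(d(x,y)+d(y,z)\bigr).
\]
This completes the proof.
\end{proof}

\section{The vector space of one-parameter subgroups}

We now differentiate sequences in $Q$ by rescaling their powers. The main point is a product rule, which transfers identities from $Q$ to $\cq$.

Fix a free ultrafilter $\omega$ on $\N$, and a sequence of real numbers $t_n>0$ tending to $0$. A sequence which eventually lies in a compact subset of $Q$ has a limit along $\omega$, denoted by $\lim_\omega$.

\begin{defn}
A sequence $(x_n)$ in $Q$ is {\em admissible\/} if there is $c>0$ such that $|x_n|\leq ct_n$ for all $n$. Its {\em velocity\/} is the map
\[
X\colon\R\to Q,\qquad X(t):=\lim\nolimits_\omega x_n^{\lfloor t/t_n\rfloor}.
\]
\end{defn}

The limit exists. Indeed, $x_n^j\in U$ whenever $|j|<1/(ct_n)$. So, for fixed $t$ and large $n$, the element $x_n^{\lfloor t/t_n\rfloor}$ is a product of a bounded number of elements of $U$.

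\begin{la}\label{velocity}
Let $(x_n)$ have velocity $X$, where $|x_n|\leq ct_n$.
\begin{itemize}
\item[\rm(i)] $X\in\cq$ and $|X|\leq c$.
\item[\rm(ii)] If $X=0$, then $\lim_\omega|x_n|/t_n=0$.
\item[\rm(iii)] For each inner mapping $\theta$, the sequence $(\theta(x_n))$ is admissible and has velocity $\theta\circ X$.
\end{itemize}
Moreover, for each $Y\in\cq$, the sequence $(Y(t_n))$ is admissible and has velocity $Y$.
\end{la}

\begin{proof}
Suppose that $j_n\in\Z$ and $\lim_\omega j_nt_n=t\in\R$. By Lemma~\ref{escape}\,(a), the power of $x_n$ with exponent $j_n-\lfloor t/t_n\rfloor$ tends to $1$ along $\omega$. Therefore
\begin{equation}\label{flex}
\lim\nolimits_\omega x_n^{j_n}=X(t).
\end{equation}
It follows that $X(s+t)=X(s)X(t)$. Lower semicontinuity gives $|X(t)|\leq c|t|$. So $X$ is continuous, and $X(t)\in U$ for $|t|<1/c$. This proves (i).

If $\lim_\omega|x_n|/t_n>0$, then $t:=\lim_\omega N(x_n)t_n$ is finite. By (\ref{flex}), $X(t)$ is a limit of elements outside $U$, so $X(t)\neq1$. This proves (ii). Part (iii) follows from Lemma~\ref{inner}, {\bf M2} and the continuity of $\theta$. The last assertion follows from Lemma~\ref{escape}\,(c) and the continuity of $Y$.
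\end{proof}

\begin{prop}\label{tangent}
With $C$ as in Proposition~{\rm\ref{uniform}}, the following holds in addition to {\rm(a)--(e)}.
\begin{itemize}
\item[\rm(f)] $d(\exp(X+Y),\exp X\exp Y)\leq C|X|\,|Y|$ for all $X,Y\in\cq$ with $|X|,|Y|<1$.
\item[\rm(g)] If $(x_n)$ and $(y_n)$ are admissible with velocities $X$ and $Y$, then $(x_ny_n)$ is admissible with velocity $X+Y$.
\item[\rm(h)] $\cq$ is a real vector space, and $|X+Y|\leq C(|X|+|Y|)$ for all $X,Y\in\cq$.
\item[\rm(i)] $\cq$ has finite dimension, and $|\cdot|$ is equivalent to a norm on $\cq$.
\item[\rm(j)] For each inner mapping $\theta$, the map $\theta_*\colon\cq\to\cq$, $X\mapsto\theta\circ X$ is linear and bijective, and $\theta\circ\exp=\exp\circ\,\theta_*$.
\item[\rm(k)] The bracket on $\cq$ is bilinear.
\end{itemize}
\end{prop}

\begin{proof}
(f) Apply (c) to $g:=X(1/n)$ and $h:=Y(1/n)$, noting that $n|g|\leq|X|$ and $n|h|\leq|Y|$. Then let $n\to\infty$, using (\ref{trotter}) and lower semicontinuity.

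(g) Let $|x_n|,|y_n|\leq ct_n$. By (a), the sequence $(x_ny_n)$ is admissible. Let $Z$ be its velocity, and put $Z':=X+Y$. For $0<s<1/c$ and $j_n:=\lfloor s/t_n\rfloor$, part (c) gives
\[
d\bigl((x_ny_n)^{j_n},\,x_n^{j_n}y_n^{j_n}\bigr)\leq Cc^2s^2 .
\]
The subgroup in which this inequality is proved varies with $n$, but the constant does not. Passing to the limit, we obtain $d(Z(s),X(s)Y(s))\leq Cc^2s^2$. By (f), the same bound holds with $Z'$ in place of $Z$. For small $s$, all these elements lie in $W$, and (e) yields
\[
d(Z(s),Z'(s))\leq 2C^2c^2s^2 .
\]
Now fix a small $s>0$ with $Z'([0,s])\sub U$. By (d), we have
\[
d(Z(s),Z'(s))\leq Ck\,d\bigl(Z(s/k),Z'(s/k)\bigr)\leq 2C^3c^2s^2/k
\]
for all $k\in\N$. Hence $Z(s)=Z'(s)$ for all small $s$, and so $Z=Z'$.

(h) Any law which involves at most two elements of $\cq$ can be checked in the Lie algebra of a closed subgroup. Thus addition is commutative with neutral element $0$, and $(-X)+(X+Y)=Y$. In particular, $(\cq,+)$ is a commutative loop. For the same reason, all vector space axioms concerning scalars hold.

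Given $X,Y,Z\in\cq$, put $x_n:=X(t_n)$, $y_n:=Y(t_n)$ and $z_n:=Z(t_n)$. Taking velocities in
\[
(x_ny_n)(z_nx_n)=(x_n(y_nz_n))x_n
\]
and using (g), we obtain
\[
(X+Y)+(Z+X)=(X+(Y+Z))+X .
\]
So $(\cq,+)$ is a commutative Moufang loop. Each $X$ is the sum of three copies of $\frac13X$. By {\bf M3}, addition is associative.

Finally, $|x_ny_n|\leq C(|X|+|Y|)t_n$ by (a). The asserted inequality follows from (g) and Lemma~\ref{velocity}\,(i).

(i) By (h), the balls of the quasi-norm $|\cdot|$ define a metrizable vector topology on $\cq$. We show that every sequence $(X_n)$ with $|X_n|\leq1$ has a cluster point in the same ball. The sequence $(X_n(t_n))$ is admissible. Let $X$ be its velocity, so that $|X|\leq1$. For $t\in\R$, we have
\[
X_n(t)=X_n(t_n)^{\lfloor t/t_n\rfloor}X_n(r_n)\qquad\text{with }0\leq r_n<t_n,
\]
and $|X_n(r_n)|\leq t_n$. Hence $\lim_\omega X_n(t)=X(t)$.

Let $0<s<1/(2C)$, so that $|s(X_n-X)|<1$ by (h). Lemma~\ref{escape}\,(c), (e) and (f) give
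\[
s\,|X_n-X|\leq m_0\,\bigl|\exp\bigl(s(X_n-X)\bigr)\bigr|\leq m_0C\bigl(|X_n(s)X(-s)|+Cs^2\bigr).
\]
Since $X_n(s)X(-s)\to1$ along $\omega$, we obtain $\lim_\omega|X_n-X|\leq m_0C^2s$. As $s$ was arbitrarily small, $X$ is a cluster point of $(X_n)$.

Thus $\cq$ is locally compact, and it has finite dimension by Riesz's theorem. Its topology is then given by any norm. By homogeneity, $|\cdot|$ is equivalent to that norm.

(j) By Lemma~\ref{velocity}, $\theta\circ X$ belongs to $\cq$. Clearly $\theta_*$ commutes with scalars, has inverse $(\theta^{-1})_*$, and satisfies $\theta\circ\exp=\exp\circ\,\theta_*$. With $x_n$ and $y_n$ as in the proof of (h), take velocities in $\theta(x_ny_nx_n)=\theta(x_n)\theta(y_n)\theta(x_n)$. This gives $\theta_*(2X+Y)=2\,\theta_*X+\theta_*Y$, so $\theta_*$ is additive.

(k) Fix $X$, and consider the inner mappings $\theta_t(y):=X(t)yX(-t)$. For each $Y$, the Lie algebra of $H(X,Y)$ is a vector subspace of $\cq$, on which $(\theta_t)_*$ is the adjoint action of $X(t)$. Therefore
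\[
[X,Y]=\lim_{t\to0}\,t^{-1}\bigl((\theta_t)_*Y-Y\bigr).
\]
By (j), this is linear in $Y$. The bracket is antisymmetric, so it is bilinear.
\end{proof}

\section{The exponential map}

In this section we show that $\exp$ provides a chart around $1$, in which the multiplications of $Q$ and of all its isotopes are analytic. Fix a norm $\|\cdot\|$ on $\cq$, and let $B_r$ be the closed ball of radius $r$ around $0$.

Dynkin's form of the Baker--Campbell--Hausdorff series,
\[
X*Y=X+Y+\tfrac12[X,Y]+\cdots,
\]
makes sense for any bilinear bracket. The usual estimate for its terms uses only the boundedness of the bracket. By (i) and (k), the series therefore converges normally near $(0,0)$, even on the complexification of $\cq\times\cq$, and defines an analytic map there.

\begin{prop}\label{chart}
The following holds in addition to {\rm(a)--(k)}.
\begin{itemize}
\item[\rm(l)] The map $\exp$ restricts to a homeomorphism from an open ball $\Omega\sub\cq$ around $0$ onto an open identity neighbourhood in $Q$. We denote its inverse by $\log$.
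\item[\rm(m)] $\exp X\exp Y=\exp(X*Y)$ for all $(X,Y)$ in a neighbourhood of $(0,0)$.
\item[\rm(n)] For each $b\in Q$, the multiplication $\circ_b$ is analytic near $(1,1)$ in the chart $\log$.
\end{itemize}
\end{prop}

\begin{proof}
(l) Put $\ve:=1/(4m_0C^2)$, and choose $r>0$ such that $|X|\leq\ve$ for all $X\in B_{2r}$. Let $X,X'\in B_r$ and $Y:=X'-X$. We apply (e) and (f) to the points $\exp X$, $\exp X\exp Y$ and $\exp X'$ of $W$. The distance between the first two is $|\exp Y|$, which lies between $|Y|/m_0$ and $|Y|$. Hence
\[
d(\exp X,\exp X')\leq C(1+C\ve)|Y|\qquad\text{and}\qquad
\frac{|Y|}{m_0}\leq C\,d(\exp X,\exp X')+C^2\ve|Y| .
\]
By the first inequality, $\exp$ is continuous on $B_r$. By the second and the choice of $\ve$, it is injective there. As $B_r$ is compact, it remains to show that $\exp(B_r)$ is an identity neighbourhood.

We first claim that there is $\delta>0$ with the following property: for each $z\in Q$ with $|z|\leq\delta$, there is $Y\in\cq$ such that
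\begin{equation}\label{approx}
|Y|\leq|z|\qquad\text{and}\qquad d(\exp Y,z)\leq\ve|z| .
\end{equation}
Otherwise there are counterexamples $z_n\neq1$ with $t_n:=|z_n|\to0$. We use this sequence $(t_n)$ in Section~3. Let $Z$ be the velocity of $(z_n)$, so that $|Z|\leq1$. By (g), the sequence $(Z(-t_n)z_n)$ has velocity $0$. By Lemma~\ref{velocity}\,(ii), the element $Y:=t_nZ$ satisfies (\ref{approx}) with $z=z_n$ for some $n$. This contradiction proves the claim.

Choose $c$ with $\|\cdot\|\leq c\,|\cdot|$ on $\cq$. Let $y\in Q$ satisfy $|y|\leq\min\{\delta,\ve,r/(2c)\}$. We construct $X_k\in\cq$ such that, with $z_k:=(\exp X_k)^{-1}y$,
\[
\|X_k\|\leq(1-2^{-k})r\qquad\text{and}\qquad|z_k|\leq2^{-k}|y| .
\]
Start with $X_0:=0$. Given $X_k$, choose $Y_k$ as in (\ref{approx}) for $z=z_k$, and put $X_{k+1}:=X_k+Y_k$. Then $\|Y_k\|\leq2^{-k-1}r$, which gives the first inequality for $k+1$. Since $y=(\exp X_k)z_k$, parts (e) and (f) give
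\begin{align*}
|z_{k+1}|&\leq C\bigl(d(\exp X_{k+1},\exp X_k\exp Y_k)+d(\exp X_k\exp Y_k,(\exp X_k)z_k)\bigr)\\
&\leq C^2|X_k|\,|Y_k|+C^2d(\exp Y_k,z_k)\;\leq\;2C^2\ve|z_k|\;\leq\;\tfrac12|z_k| .
\end{align*}
The sequence $(X_k)$ converges to some $X\in B_r$, and $z_k\to1$. Hence $y=\exp X$.

(m) Let $X$ and $Y$ lie in a small ball, so that the series $(tX)*(tY)$ converges for $|t|<2$. Its values lie in the Lie algebra of $H(X,Y)$. The curves
\[
t\mapsto\exp(tX)\exp(tY)\qquad\text{and}\qquad t\mapsto\exp\bigl((tX)*(tY)\bigr)
\]
in the Lie group $H(X,Y)$ are analytic on $]-2,2[$, and they agree for small $t$. So they agree at $t=1$.

(n) By {\bf M4} and Lemma~\ref{isotope}, $Q_b$ is a locally compact Moufang loop with the same powers as $Q$. Thus it has no small subgroups, and everything proved so far applies to it.

A continuous map $X\colon\R\to Q$ is a one-parameter subgroup if and only if $X(nt)=X(t)^n$ for all $n\in\Z$ and $t\in\R$. Hence $Q$ and $Q_b$ have the same set $\cq$, the same scalar multiplication and the same map $\exp$. For $X,Y\in\cq$, the sequence
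\[
X(t_n)Y(t_n)X(t_n)=X(t_n)\circ_bY(t_n)\circ_bX(t_n)
\]
is admissible in both loops. Its velocity is defined in terms of powers, so it is the same in both. By (g), the two additions on $\cq$ give the same value to $2X+Y$, and therefore coincide. Now apply (m) to $Q_b$.
\end{proof}

\section{Existence and compatibility of an analytic structure}

We first extend the chart $\log$ to an atlas and compare it with any given differentiable structure. We then turn to locally Euclidean loops.

\begin{prop}\label{exist}
A locally compact Moufang loop $Q$ without small subgroups has an analytic manifold structure in which $\log$ is a chart near $1$, and multiplication and inversion are analytic.
\end{prop}

\begin{proof}
Choose an open ball $\Omega'\sub\Omega$ around $0$ so small that, on $\Omega'\times\Omega'$, the map $*$ is analytic, takes values in $\Omega$ and satisfies (m). Put $O:=\exp\Omega'$, so that $O=O^{-1}$. For $w\in O$, the translation $L_w$ is an analytic diffeomorphism from a neighbourhood of $1$ onto a neighbourhood of $w$, when expressed in the chart $\log$. Its inverse is given by $L_{w^{-1}}$.

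For $a\in Q$, define $\kappa_a:=\log\circ L_a^{-1}\colon aO\to\Omega'$. Let $c\in aO$ and $w:=a^{-1}c$. Then $\theta:=L_w^{-1}L_a^{-1}L_c$ is an inner mapping. By (j), we have
\[
\kappa_a\circ\kappa_c^{-1}=\log\circ L_w\circ\exp\circ\,\theta_*
\]
near $0$, and this is a local analytic diffeomorphism. Thus any two charts whose domains contain $c$ are compatible with $\kappa_c$ near $c$, and hence with each other. So the $\kappa_a$ form an analytic atlas.

Let $\gamma$ be a left or right translation, and let $a\in Q$. Then $L_{\gamma(a)}^{-1}\gamma L_a$ is an inner mapping. By (j), $\gamma$ is linear in the charts $\kappa_a$ and $\kappa_{\gamma(a)}$ near $a$. Hence all translations are analytic diffeomorphisms.

The identity in {\bf M1} and the Moufang identity give
\[
xv=R_b\bigl(x\circ_bR_b^{-1}v\bigr)\qquad\text{and}\qquad uv=L_aR_a\bigl((L_a^{-1}u)(R_a^{-1}v)\bigr)
\]
for all $a,b,u,v,x\in Q$. By the first formula and (n), multiplication is analytic near $(1,b)$ for every $b$. The second formula reduces analyticity near $(a,c)$ to analyticity near $(1,ca^{-1})$.

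Inversion is given by $X\mapsto-X$ in the chart $\log$. It is analytic everywhere because $(ax)^{-1}=x^{-1}a^{-1}$.
\end{proof}

For the next proposition, we use the following theorem \cite[\S5.2]{MZ}: a continuous action of a Lie group on a $C^k$-manifold by $C^k$-diffeomorphisms is of class $C^k$. Here $1\leq k\leq\infty$, and the same holds with ``analytic'' in place of ``$C^k$''.

\begin{prop}\label{compat}
Let $Q$ be a Moufang loop with a finite-dimensional $C^k$-manifold structure for which multiplication and inversion are continuous and multiplication is $C^k$, where $1\leq k\leq\infty$. Then $Q$ has no small subgroups, and the structure from Proposition~{\rm\ref{exist}} is $C^k$-compatible with the given one. If the given structure and the multiplication are analytic, then the two structures coincide.
\end{prop}

\begin{proof}
In a chart of the given structure which sends $1$ to $0$, we have $xy=x+y+o(\|x\|+\|y\|)$. So $\|x^2\|\geq\frac32\|x\|$ near $0$, and there are no small subgroups. Since $x\cdot1=x$, there is also $\Lambda$ such that
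\begin{equation}\label{cone}
\|xy\|\leq\|x\|+\Lambda\|y\|\qquad\text{near }(0,0).
\end{equation}

Let $X\in\cq$. By {\bf M1} and continuity, $(t,y)\mapsto X(t)y$ is a continuous action of $\R$ by $C^k$-diffeomorphisms. By the theorem just quoted, $X$ is a $C^k$-curve. Let $X_1,\ldots,X_n$ be a basis of $\cq$. By (l) and invariance of domain, $n$ is also the dimension of the given manifold. Consider the coordinates of the second kind
\[
\Psi(s_1,\ldots,s_n):=X_1(s_1)\bigl(X_2(s_2)(\cdots X_n(s_n))\bigr).
\]
By (m), $\Psi$ is a local analytic diffeomorphism at $0$ for the structure from Proposition~\ref{exist}. It is $C^k$ for the given structure.

Suppose that, for the given structure, $a\in\R^n$ lies in the kernel of $\Psi'(0)$. Then $x_j:=\Psi(t_ja)$ satisfies $\|x_j\|=o(t_j)$. By (\ref{cone}) and induction on the exponent, $x_j^{\lfloor t/t_j\rfloor}\to1$ for every $t\geq0$. Thus $(x_j)$ has velocity $0$. By (g), its velocity is $\sum_ia_iX_i$, so $a=0$.

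Hence $\Psi$ is a local $C^k$-diffeomorphism at $0$ for both structures, and they are $C^k$-compatible near $1$. Left translations are $C^k$-diffeomorphisms for both, so they are compatible everywhere. The analytic case is proved in the same way.
\end{proof}

\noindent{\bf Proof of Theorem A.}
Existence is Proposition~\ref{exist}. Uniqueness and compatibility follow from Proposition~\ref{compat}.\Punkt

The next lemma adapts the classical reduction to $p$-adic groups. Its proof contains the usual degree argument for Newman's theorem on periodic maps (\cite{New}, \cite{Dre}).

\begin{la}\label{padic}
Let $Q$ be a locally Euclidean Moufang loop with small subgroups. Identify an open neighbourhood of $1$ with $\R^n$ so that $1=0$, and let $D$ be the open unit ball. Then every identity neighbourhood contains a subgroup $G\cong\Z_p$, for some prime $p$, such that $GD$ is a connected open subset of the ball of radius $2$ on which $G$ acts freely by left translations.
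\end{la}

\begin{proof}
Inside the given neighbourhood, choose a compact identity neighbourhood $V$ such that $\|xy-y\|<1/10$ whenever $x\in V$ and $\|y\|\leq2$. Let $G_0\sub V$ be the closure of a non-trivial cyclic subgroup. It is a compact abelian group. By {\bf M1} and continuity, it acts on $Q$ by left translations, and the action is free. For every subgroup $G\sub G_0$, the set $GD$ is open, invariant, and contained in the ball of radius $11/10$. It is connected, since each $xD$ with $x\in G$ contains $0$.

Suppose that $G\sub G_0$ has prime order $\ell$. On the closure of $O:=GD$, define
\[
f(y):=\frac1\ell\sum_{x\in G}xy ,
\]
the sum being taken in $\R^n$. Then $\|f(y)-y\|<1/10$, and the boundary of $O$ does not meet $D$. So $f$ has degree $1$ over $0$. In the same way, each $L_x$ with $x\in G$ has degree $1$ over $0$, and hence preserves the orientation of $O$. But $f$ is $G$-invariant, so it factors through the $\ell$-fold covering $O\to O/G$ of oriented manifolds. Its degree is therefore divisible by $\ell$, a contradiction.

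Thus $G_0$ is torsion-free. Its dual group is then divisible and non-zero, so it has a quotient $\Z[1/p]/\Z$ for some $p$. Dually, $G_0$ has a closed subgroup $G\cong\Z_p$.
\end{proof}

\noindent{\bf Proof of Theorem B.}
If $Q$ has no small subgroups, then it is analytic by Theorem~A. Otherwise Lemma~\ref{padic} provides the asserted action. It remains to exclude this action in cases (a) and (b).

(a) Multiplying $GD$ by $\R^{3-n}$, we would obtain a faithful continuous action of $\Z_p$ on a connected $3$-manifold. No such action exists, by Pardon's theorem \cite{Par}.

(b) We follow the argument of Repov\v s and \v S\v cepin \cite{RS}. After rescaling the chart, we may assume that the multiplication is Lipschitz on the product of two balls of radius $2$. Let $G$ be as in Lemma~\ref{padic}, and put $O:=GD$. Then
\[
\sigma(y,y'):=\max_{x\in G}\|xy-xy'\|
\]
is a $G$-invariant metric on $O$ which is bi-Lipschitz equivalent to the Euclidean one. With the induced metric, $O/G$ is a Lipschitz image of $O$. So its Hausdorff dimension is at most $n$, and hence so is its covering dimension. On the other hand, Yang \cite{Yan} proved that the orbit space of an effective action of $\Z_p$ on a connected $n$-manifold has integral cohomological dimension $n+2$. Cohomological dimension never exceeds covering dimension, so this is a contradiction.\Punkt

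\appendix
\section{Proofs of the lemmas from Section 1}

\noindent{\bf Proof of Lemma~\ref{isotope}.}
The identity in {\bf M1} gives $((xb)(b^{-1}y))b=x(yb)$. By the Moufang identity,
\[
(x\circ_by)\circ_bx=(x(yb))(b^{-1}x)=\bigl(x((yb)b^{-1})\bigr)x=xyx .
\]
In both loops, the powers with $n\geq0$ are determined by $x^0=1$, $x^1=x$ and $x^{n+2}=x\,x^nx$. So they agree. The inverses agree because $x\circ_bx^{-1}=(xb)(b^{-1}x^{-1})=1$.\Punkt

\noindent{\bf Proof of Lemma~\ref{escape}.}
(a) The set $\{x\colon|x|\leq r\}$ is $\{1\}$ for $r=0$, and $Q$ for $r\geq1$. For $0<r<1$, it is $U_{(\lceil1/r\rceil-1)}$. All these sets are closed. If $(x^n)^j\notin U$, then $nj\geq N(x)$. Hence $nN(x^n)\geq N(x)$.

(b) Put $N:=N(x)$. If $x^j\in W$ for all $j\in\{1,\ldots,m_0N\}$, then $x^N\in W_{(m_0)}\sub U$. This contradicts the definition of $N$.

(c) Put $N:=N(\exp X)$. If $N$ is finite, then $X(N)\notin U$, so $N\geq T(X)$. This proves the first inequality. Now let $|X|\leq1$, so that $X([0,1])\sub U$. For $0\leq t<N$, we have
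\[
X(t)=X(\lfloor t\rfloor)\,X(t-\lfloor t\rfloor)\in UU\sub W .
\]
Hence $X(t)\in W_{(m_0)}\sub U$ for $0\leq t<N/m_0$, and so $T(X)\geq N/m_0$.\Punkt

\noindent{\bf Proof of Lemma~\ref{inner}.}
Since $\theta_s(1)=1$ and $S$ is compact, there is $m$ with $\theta_s(U_{(m)})\sub U$ for all $s$. Let $x\neq1$ and $j:=N(\theta_s(x))$. By {\bf M2}, we have $\theta_s(x^j)=\theta_s(x)^j\notin U$. So $x^j\notin U_{(m)}$, and therefore $N(x)\leq mj$.\Punkt

\noindent{\bf Proof of Lemma~\ref{doubling}.}
The map $(x,y)\mapsto x^{-1}y$ is continuous and takes the value $1$ on the diagonal. Hence we can cover $W$ by finitely many open sets $O_1,\ldots,O_K$ such that $x^{-1}y\in V$ whenever $x,y\in O_i$. This cover does not depend on $H$. If $h\in H\cap O_i$, then $H\cap O_i\sub h(H\cap V)$. So $H\cap W$ is covered by at most $K$ left translates of $H\cap V$ in $H$.\Punkt

\end{document}
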